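\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\kk}{\mathbf k}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\pf}{\noindent{\bf Proof}: }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\title{Singularities of intermediate Kato surfaces\\ and degenerations of K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The maximal divisor of an intermediate Kato surface contracts to a normal singularity of genus one or two. We classify all normal surface singularities which have the resolution graph of such a point. Outside one resonant value of a parameter, each of them lies on a contracted Kato surface, this surface is unique once the cycle is oriented, and it has the same semiuniversal deformation as the singularity. In genus two every smoothing is thus a degeneration of K3 surfaces. We prove that infinitely many graphs occur in such degenerations, and that they all belong to finitely many series.
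\end{abstract}
\tableofcontents

\section{Introduction}
Cusps are understood through compact surfaces. A cusp is determined by its graph \cite{L} and lies on a contracted Inoue-Hirzebruch surface, whose deformations are exactly those of its two cusps \cite{Lo}. This led Looijenga to the smoothability criterion proved in \cite{GHK,E}. Dloussky \cite{D2} studied the singularities obtained in the same way from intermediate Kato surfaces $S$, whose maximal divisor is a cycle with branches. He computed their genus and discriminant, and found that some local properties, such as being Gorenstein, are equivalent to global properties of $S$. We show here that the singularity determines the whole surface. These singularities have arbitrarily many moduli, and we give a complete list of the analytic structures carried by their graphs (Theorem \ref{main}). All of them come from Kato surfaces, except for one explicit family. Outside the resonance responsible for this family, the contracted surface and its singular point have the same deformations (Corollary \ref{def}). In the Gorenstein case every smoothing is then a family of K3 surfaces; its Milnor number is $23$ and its smoothing component has dimension $20$. Smoothings exist when the cycle has at most nine curves, and for infinitely many other graphs (Theorem \ref{exist}). On the other hand a smoothable Gorenstein singularity has a bounded number of branches and of moduli, and its graph lies in one of finitely many series (Theorem \ref{bound}). We do not decide smoothability in the range between these two theorems.

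Normal forms for the contracting germs which define $S$ are due to Favre \cite{F}, and moduli spaces of the surfaces to Oeljeklaus and Toma \cite{OT}. Our models extend their normal forms; the new point is that they classify neighbourhoods of the curves, with no compact surface given in advance. The closest result of this kind known to us is Guillot's \cite{Gu}, who builds a Kato surface from a singularity endowed with a semicomplete vector field without separatrix. Our method refines Laufer's plumbing computations \cite{L}. Dloussky and Teleman \cite{DT} contract only the cycle; the singularity is then a cusp and the smoothings are rational or Enriques surfaces. Cycles with branches already appear in Nishiguchi's work on non-K\"ahler degenerations of K3 surfaces \cite{Ni}. A proof that every minimal class VII surface with $b_2>0$ is a Kato surface has recently been given in \cite{O}, see also \cite{Li}; we do not use it.

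\section{Preliminaries}
\subsection{Singularities and their deformations}\label{facts}
Let $(X,x)$ be a normal surface singularity, $U$ a strictly pseudoconvex representative of its minimal resolution, $D$ the reduced exceptional divisor and $p_g=h^1(U,\cO)$. We use the following results.
\begin{description}
\item{(S1)} For $N$ large, any other resolution $(U',D')$ for which the complex spaces $ND$ and $ND'$ are isomorphic is isomorphic to $(U,D)$ near $D$, with the same correspondence of curves \cite{HR}.
\item{(S2)} In a deformation $(U_t)$ of $U$ we have $h^1(U_t,\cO)\le p_g$. Equality holds on an analytic set, over which the contraction of the compact curves gives a flat deformation of $X$ \cite{Ri}.
\item{(S3)} The Milnor fibre $M$ of a smoothing $\mathcal X\to T$ over a disc has $b_1(M)=0$ \cite{GS}, so its Euler number is $e(M)=1+\mu$. The dimension of the corresponding smoothing component is the length of the cokernel of $\Theta_{\mathcal X/T}\to\Theta_X$ \cite{GL}.
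\item{(S4)} Versality is an open condition \cite{Fl}. In particular $x$ is smoothable if arbitrarily small deformations of $X$ have only smoothable singularities.
\item{(S5)} Simple elliptic singularities and cusps of degree $-D^2\le 9$ are smoothable \cite{P,Ka}. A cusp is smoothable if its dual cycle is an anticanonical divisor of a rational surface \cite{GHK,E}.
\end{description}

\subsection{Surfaces with global spherical shells}
We refer to \cite{K,D1}. A Kato surface $S$ with $b_2(S)=n$ is defined by a contracting germ $F=\pi\sigma$ of $(\C^2,0)$. Here $\pi$ is a sequence of $n$ blow-ups, each centre lying on the last created curve, and $\sigma$ is a local isomorphism onto a neighbourhood of a point of the last curve. Conjugating $F$, or permuting its factors cyclically, does not change $S$. If $B$ is a small ball with $F(\bar B)\subset B$, then $B\setminus\{0\}$ embeds in the universal covering of $S$, and $\partial B$ gives a global spherical shell (GSS). The surfaces with a GSS are the primary Hopf surfaces, the Kato surfaces and their blow-ups; this class is stable under small deformations.

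Let $\sigma_n(S)$ be the sum over a period of the opposite self-intersections of the curves in the universal covering. The surface is {\bf intermediate} if $2n<\sigma_n(S)<3n$. We set
$$m=3n-\sigma_n(S),\qquad 1\le m\le n-1 .$$
The maximal divisor $D$ is then a cycle $\Gamma$ of $r$ curves with branches attached. The order of creation of the curves gives $\Gamma$ a canonical orientation. Put $\cT=\Theta_S(-\log D)$. By \cite{N1} and \cite[1.2, 1.3]{N2},
$$K^2=-n,\qquad K\cdot\Gamma=n-r,\qquad H^2(S,\Theta_S)=H^2(S,\cT)=0 .$$
Riemann-Roch gives $\chi(\Theta_S)=-2n$. The quotient $\Theta_S/\cT$ is the sum of the normal bundles of the normalized curves, so $\chi(\cT)=-2n-(n-\sigma_n(S))=-m$.

Let $\Pi:S\to\bar S$ be the contraction of $D$ to a point $x$. By \cite[\S3]{D2}, $H^1(\bar S,\cO)=0$ and $p_g\in\{1,2\}$. Moreover the following are equivalent: $p_g=2$; $x$ is Gorenstein; $\omega_{\bar S}$ is trivial; $H^0(S,-K)\neq0$.

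\subsection{Newton pairs and the dual graph}
Let $k\ge2$ and $\ell\ge1$ be coprime. Let $W(k,\ell)\to\C^2$ be the shortest sequence of toric blow-ups creating a curve $R$ along which the coordinates $(v,w)$ have orders $(\ell,k)$. The total transform of $\{vw=0\}$ is a chain
$$\Delta\ -\ G\ -\ R\ -\ A\ -\ V .$$
Here $\Delta$ and $V$ are the strict transforms of $\{w=0\}$ and $\{v=0\}$, $R^2=-1$, and $G$, $A$ are Hirzebruch-Jung chains of determinants $\ell$ and $k$ ($G$ is empty if $\ell=1$). The orders of $(v,w)$ are $(1,q)$ along the curve next to $\Delta$, where $q=\lceil k/\ell\rceil$. They are $(\lceil\ell/k\rceil,1)$ along the curve next to $V$, called the {\bf top}. The function $y=v^k/w^\ell$ is a coordinate on $R$; it is infinite on $\Delta\cup G$ and zero on $A\cup V$.

\begin{Def}
A {\bf type} is a sequence of such pairs $(k_a,\ell_a)_{a\in\Z}$ with a given period $\rho\ge1$. A normal singularity is of this type if its divisor $D$ is a nodal union of rational curves whose infinite cyclic covering is obtained as follows. Take the chains $G_a-R_a-A_a$ of the surfaces $W(k_a,\ell_a)$, let $R_{a-1}$ take the place of $\Delta_a$, and set $R_{a-1}^2=-1-q_a$. The covering transformation is $a\mapsto a+\rho$, and the cycle is oriented by increasing $a$.
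\end{Def}
The $A_a$ are the branches and the $R_a$ their roots. The oriented graph determines the type up to a shift of indices. The twisting coefficient of \cite{D2} is $\kk=k_0\cdots k_{\rho-1}$. All families indexed by $a$ will be periodic, and sums and products are taken over a period.

\begin{Prop}\label{blocks}
The intermediate surfaces are those defined by the germs $F_0\circ\cdots\circ F_{\rho-1}$, where $F_a$ lifts to a local isomorphism from $(\C^2,0)$ to $W(k_a,\ell_a)$ at a point of $R_a$ with $y\ne0,\infty$, which sends $\{w=0\}$ into $R_a$. The singularity has type $(k_a,\ell_a)$, and $m=\sum\lceil\ell_a/k_a\rceil$.
\end{Prop}
\pf In the periodic sequence of blow-ups, call a centre free if it lies on one curve and satellite if it lies on two. There are $3n-\sigma_n(S)$ free centres in a period, so $S$ is intermediate exactly when both kinds occur. Cut the sequence into maximal blocks of free centres followed by satellite ones. Let $\{w=0\}$ be the curve through the first centre of a block. The free centres of the block lie on a smooth curve $\{v=0\}$ transversal to it. Hence the block is toric and gives a surface $W(k,\ell)$ with $k\ge2$. It has $\lceil\ell/k\rceil$ free centres, and $q$ centres on $\Delta$. The converse follows from the same description.\qed

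The recurrence
\begin{equation}\label{j}
j_{a+1}=k_aj_a-\ell_a
\end{equation}
has a unique periodic solution, namely the positive rational numbers $j_a=\sum_{i\ge0}\ell_{a+i}/(k_a\cdots k_{a+i})$. If one of them is an integer, all are; we then call the type {\bf integral}.

\section{Classification of the singularities}
\subsection{A family of models}
Fix a type. Choose numbers $\lambda_a\in\C^*$ and polynomials
$$Q_a(w)=\sum_b c_{a,b}\,w^b,\qquad 0<b<j_{a+1},\quad k_a\nmid b+\ell_a .$$
Put $\Lambda=\prod\lambda_a$. We call the data {\bf resonant} if the type is integral and $\Lambda=\kk^{-2}$. Choose two more complex numbers $\tau$ and $\kappa$, where $\tau=0$ unless the type is integral and $\Lambda=1$, and $\kappa=0$ unless the data are resonant. Let $(v_a,w_a)$ be the coordinates of $W(k_a,\ell_a)$, and consider the formulas
\begin{equation}\label{glue}
v_a=\tilde w^{\ell_a}(1+\lambda_a\tilde v),\qquad w_a=\tilde w^{k_a},
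\end{equation}
where $\tilde v=v_{a+1}+Q_a(w_{a+1})$ and $\tilde w=w_{a+1}$, except that for $a=0$
$$\tilde v=v_1+Q_0(w_1)+\tau w_1^{j_1},\qquad \tilde w=w_1+\kappa\, w_1^{j_1+1}/v_1 .$$
They identify a neighbourhood of a small punctured disc in $\Delta_{a+1}$ with a neighbourhood of a punctured disc around the point $y=1$ of $R_a$. Gluing in this way neighbourhoods of the exceptional divisors deprived of these points, we obtain the resolution of a singularity of the given type, which we call a {\bf model}. If $\kappa=0$, (\ref{glue}) defines germs $F_a$ as in Proposition \ref{blocks}, and the model is the singularity of the corresponding Kato surface.

The excluded exponents $b$ are the $k_ai-\ell_a$ with $\ell_a/k_a<i<j_a$. The number of parameters $\lambda_a$, $c_{a,b}$ is therefore
\begin{equation}\label{count}
\sum\bigl(\lceil j_{a+1}\rceil-\lceil j_a\rceil+\lceil\ell_a/k_a\rceil\bigr)=m .
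\end{equation}
The periodic solutions of $\epsilon_a=\epsilon_{a+1}^{k_a}$ in $\C^*$ form a cyclic group $H$ of order $\kk-1$. It acts on the parameters through $(v_a,w_a)\mapsto(\epsilon_{a+1}^{\ell_a}v_a,\epsilon_aw_a)$. For an integral type this action preserves $\Lambda$, by (\ref{j}).

\subsection{Main results}
\begin{Th}[Main theorem]\label{main}
1) Every singularity of a given type is isomorphic to a model. Two models are isomorphic, with the same numbering of the curves, if and only if their parameters lie in the same orbit of $H$.\\
2) A model is the oriented singularity of an intermediate Kato surface if and only if $\kappa=0$. Two intermediate Kato surfaces with isomorphic oriented singularities are isomorphic.\\
3) For an intermediate Kato surface $S$, the restriction
$$H^1(S,\cT)\to H^1(U,\cT)$$
is injective. It is bijective except in the resonant case, where its cokernel has dimension one.
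\end{Th}
The proof is given in Section \ref{proof}. It also recovers, in our notation, the known fact that $h^0(S,\Theta_S)$ is $1$ if the type is integral and $\Lambda=1$, and $0$ otherwise.

\begin{Cor}\label{def}
We have $H^1(\bar S,\Theta_{\bar S})=0$. If $S$ is not resonant, then $H^2(\bar S,\Theta_{\bar S})=0$ and the morphism of semiuniversal deformation spaces
$${\rm Def}(\bar S)\to{\rm Def}(\bar S,x)$$
is an isomorphism.
\end{Cor}
\pf The resolution is minimal, so $\Pi_*\cT=\Theta_{\bar S}$ \cite{BW}. The Leray sequence
$$0\to H^1(\bar S,\Theta_{\bar S})\to H^1(S,\cT)\to H^1(U,\cT)\to H^2(\bar S,\Theta_{\bar S})\to0$$
gives both vanishings. The vanishing of $H^2$ makes the morphism smooth \cite[6.4]{W1}, and $H^1$ is the kernel of its differential.\qed

\begin{Cor}\label{gor}
A model is Gorenstein if and only if its type is integral and $\kk\Lambda=1$. Hence every oriented Gorenstein singularity of one of our types comes from exactly one Kato surface. For an integral type these singularities are parametrized, with finite fibres, by
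$$\mathcal K=(\C^*)^{\rho-1}\times\C^{m-\rho}.$$
\end{Cor}
\pf Consider the possibly multivalued forms $\omega_a=w_a^{-j_a-1}dv_a\wedge dw_a$. Their divisors are supported on $D$. By (\ref{j}) the order of $\omega_a$ is $-j_a-1$ along $\Delta_a$ and $-j_{a+1}-1$ along $R_a$. So these divisors patch to the numerically canonical cycle $-Z$, and $Z$ is integral exactly when the type is. In this case the $\omega_a$ generate $K+Z$, and (\ref{glue}) gives $\omega_a=k_a\lambda_a\omega_{a+1}$ on $D$. Thus $(K+Z)|_\Gamma$ is flat with holonomy $\kk\Lambda$, which must be $1$ if the model is Gorenstein. Conversely, if $\kk\Lambda=1$ then $\kappa=0$ and the relation $\omega_a=k_a\lambda_a\omega_{a+1}$ holds identically. So $K+Z$ is trivial.\qed

\begin{Rem}{\rm
The orientation cannot be omitted. The graph of type $(2,1)$, $\rho=1$, is symmetric, and reversing the cycle inverts the holonomy $2\Lambda$. For general $\Lambda$, the surfaces with parameters $\Lambda$ and $1/(4\Lambda)$ are therefore distinct and have the same unoriented singularity.}
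\end{Rem}

\section{Smoothings of the singularities of genus two}
In this section the singular point $x$ of $\bar S$ is Gorenstein. By Corollary \ref{gor}, $S$ is not resonant and has no vector field.

\subsection{K3 surfaces}
\begin{Th}\label{k3}
1) Every smoothing of $x$ extends to a smoothing of $\bar S$ by K3 surfaces. Its Milnor number is $23$, and every smoothing component has dimension $20$.\\
2) The smoothable singularities form a closed analytic subset of $\mathcal K$ of dimension at most $19$. In particular, if $m\ge21$, the general Gorenstein singularity of the type is not smoothable.
\end{Th}
\pf 1) The smoothing extends by Corollary \ref{def}. Since $\omega_{\bar S}\simeq\cO$ and $H^1(\bar S,\cO)=0$, the generator of $\omega_{\bar S}$ extends to the nearby fibres $X_t$, and $H^1(X_t,\cO)=0$. So $X_t$ is a K3 surface. We have $e(S)=e(D)=n$, hence $e(M)=e(X_t)-e(S\setminus D)=24$.

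The relative tangent sheaf is flat over $T$. By (S3), its restriction to $\bar S$ is a subsheaf of $\Theta_{\bar S}$ whose colength is the dimension of the smoothing component. This colength is $\chi(\Theta_{\bar S})-\chi(\Theta_{X_t})=0+20$.

2) By (S2) the models form a flat family of singularities over $\mathcal K$. Near a point of $\mathcal K$ with singularity $x$, this family is induced by a map to ${\rm Def}(\bar S,x)$, which has finite fibres by Corollary \ref{gor}. By (S4), the smoothable locus is the inverse image of the intersection of the discriminant with the smoothing components. This intersection has dimension at most $19$.\qed

\subsection{A bound for the smoothable types}
Let $P$ be the nef part in the Zariski decomposition of $K+D$ on a good resolution. The number $-P^2$ is Wahl's characteristic number \cite{W2}. The next inequality is a local Miyaoka-Yau inequality of the kind considered by Wahl \cite{W2,W3}. We claim no novelty for it, but include a proof.

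\begin{Prop}\label{my}
For any smoothing of a normal Gorenstein surface singularity, $-P^2\le3\,e(M)$.
\end{Prop}
\pf A base change does not alter $M$. After one, the total space has a semistable minimal model $f:\mathcal Y\to\mathcal X$ \cite[Ch.~7]{KM}. This means that $f$ is projective and an isomorphism outside $x$, that $\mathcal Y$ is $\mathbb Q$-factorial and terminal, that the central fibre $Y_0=\sum_{i\ge0}E_i$ is reduced with $(\mathcal Y,Y_0)$ dlt, and that $K_{\mathcal Y}$ is $f$-nef. Let $E_0$ be the strict transform of $X$, and $B_i$ the double curve on $E_i$. The pairs $(E_i,B_i)$ are dlt and $K_{\mathcal Y}|_{E_i}=K_{E_i}+B_i$.

Write $K_{\mathcal Y}=f^*K_{\mathcal X}-N$. By the negativity lemma \cite[3.39]{KM}, either $N=0$ or the support of $N$ is $f^{-1}(x)$. In the first case $X$ is log canonical and $P=0$, so we assume the second. Then $B_0$ is the whole exceptional curve of $E_0\to X$. As $K_{E_0}+B_0$ is nef and log canonical, its pull-back to a good resolution is $P$. The divisor $Y_0$ is principal, so $N^2\cdot Y_0=0$, that is,
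$$-P^2=\sum_{i\ge1}(K_{E_i}+B_i)^2 .$$
For a projective log canonical pair $(E,B)$ with $B$ reduced and $K_E+B$ nef, we have $(K_E+B)^2\le3e_{\rm orb}(E\setminus B)\le3e(E\setminus B)$ (\cite[10.14]{FA}, \cite{La}).

Finally, $e(M)$ is the integral over $f^{-1}(x)$, with respect to the Euler characteristic, of the Euler numbers of the local Milnor fibres. Near a point of $B_i$ the family is the quotient of a normal crossing degeneration by a finite group acting freely outside the point \cite[16.15]{FA}, so the local number is $0$. On $E_i\setminus B_i$ it is $1$, except at finitely many points where it is $\ge1$ by (S3). Hence $e(M)\ge\sum_{i\ge1}e(E_i\setminus B_i)$.\qed

\begin{Th}\label{bound}
If a Gorenstein singularity of type $(k_a,\ell_a)$ is smoothable, then
$$\sum\frac{\ell_a}{k_a}\le72\qquad\mbox{and}\qquad \rho\le m\le\sum j_a\le144 .$$
So the type belongs to one of finitely many series $(k_a,\ k_aj_a-j_{a+1})$, in which the integers $\rho$ and $j_a$ are fixed and only the $k_a$ vary.
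\end{Th}
\pf Let $N$ be the rational cycle supported on the branches which has degree $-1$ on the tops and $0$ on the other curves of the branches. It is effective and $N\cdot R_a=1/k_a$. So $K+D-N$ has degree $1-1/k_a$ on $R_a$ and $0$ on all other curves; hence it is $P$. By the proof of Corollary \ref{gor}, its coefficient on $R_a$ is $-j_{a+1}$. Therefore
$$-P^2=\sum j_{a+1}\Bigl(1-\frac1{k_a}\Bigr)=\sum\Bigl(j_a-\frac{j_{a+1}}{k_a}\Bigr)=\sum\frac{\ell_a}{k_a}.$$
We apply Proposition \ref{my} with $e(M)=24$. The other inequalities follow from $1-1/k_a\ge1/2$ and $\lceil\ell_a/k_a\rceil\le j_a$.\qed

\subsection{Existence of smoothings}
Call a divisor {\bf split} if it is the disjoint union of two reduced curves, each of which is a smooth elliptic curve or a cycle of rational curves.

\begin{Lem}\label{split}
Let $S$ be any surface with a GSS and $s\ne0$ a section of $-K_S$. In the Kuranishi family of $S$, the pair $(S,s)$ is a limit of pairs $(S_t,s_t)$ with split divisor.
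\end{Lem}
\pf We use induction on $n=b_2(S)$.

a) Let $S$ be a primary Hopf surface. By the normal form of the contraction, either the divisor is split, or in suitable coordinates the contraction is $(z,w)\mapsto(\beta^pz+\gamma w^p,\beta w)$ and $s=w^{p+1}\partial_z\wedge\partial_w$. In the latter case we replace $\beta^p$ by $\beta^p+t\gamma$ and take $s_t=w(w^p+tz)\partial_z\wedge\partial_w$.

b) Let $S$ be the blow-up of a surface $S'$ at $p$. Then $s$ comes from a section $s'$ vanishing at $p$. Apply the induction hypothesis to $(S',s')$, and blow up smooth points $p_t\to p$ of the divisors of the $s'_t$.

c) If $S$ is a Kato surface which is not intermediate, the existence of $s$ forces it to be a parabolic Inoue surface or an even Inoue-Hirzebruch surface. The divisor is then split (\cite{N1}, see also \cite{FP}).

d) Let $S$ be intermediate. Its Kuranishi space is smooth of dimension $2n$. We have $h^0(-K)=1$, $h^2(-K)=0$ and $h^1(-K)=n+1$. Hence $s$ extends over a subspace defined by $n+1$ equations, of dimension at least $n-1$. By Corollary \ref{gor}, the intermediate surfaces with $b_2=n$ and an anticanonical section form finitely many families, of dimensions $m-1\le n-2$. As $H^0(S,\Theta_S)=0$, the Kuranishi family is universal at each of its points. So these surfaces occupy only countably many holomorphic images of manifolds of dimension $\le n-2$. Therefore $(S,s)$ is a limit of pairs treated in b) or c), and we conclude by openness of versality.\qed

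\begin{Th}\label{exist}
1) The Gorenstein singularity $x$ is smoothable if the cycle has $r\le9$ curves, in particular if $b_2(S)\le10$.\\
2) For any $\rho\le9$ and any integers $k_0,\dots,k_{\rho-1}\ge2$, there is a Kato surface $S$ of type $(k_a,k_a-1)$ such that $\bar S$ is a limit of K3 surfaces. It has $b_2(S)=\sum k_a$. In particular every twisting coefficient occurs.
\end{Th}
\pf 1) Take $(S_t,s_t)$ as in Lemma \ref{split}, with divisor $Z'+Z''$. For small $t$ this divisor lies in $U_t$, so $h^1(U_t,\cO)\ge2$. By (S2), $U_t$ contracts to a small deformation of $x$.

Along a subsequence, $Z'$ tends to a non-zero effective cycle $Z'_0$ on $D$ with $(K+Z'_0)\cdot Z'_0=0$. Its support contains $\Gamma$. Otherwise it would lift to the universal covering, where it would be numerically an exceptional cycle over a smooth point, and $(K+Z_0')\cdot Z_0'$ would be negative. Since $K$ is nef, $K\cdot Z'\ge K\cdot\Gamma=n-r$. Hence $-(Z'')^2=K\cdot Z''\le r$, and the same holds for $Z'$.

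Contracting the $(-1)$-curves of $U_t$, if there are any, keeps the divisor split and only lowers these degrees. By adjunction the other compact curves are then $(-2)$-curves disjoint from it. So the deformed surface has two simple elliptic or cusp points of degree $\le r$, and otherwise only rational double points. We conclude by (S4) and (S5).

2) Take an elliptic fibration over a disc with coordinate $u$, with a nowhere vanishing $2$-form $\omega$ and central fibre $I_r$, where $r=\sum(k_a-1)$. Mark components $R_a$, leaving $k_a-2$ components between $R_{a-1}$ and $R_a$. Let $(u,z)$ be coordinates at a general point of $R_a$. In the product with a disc of coordinate $t$, blow up for each $a$ the section $(u,z)=(t,0)$. Then blow up the strict transforms of the sections $(u,z)=(0,bt)$, $b=1,\dots,k_a-1$, which are disjoint.

For $t=0$ we have blown up a point of $R_a$, and then $k_a-1$ points of the new curve $A_a$ outside $R_a$. The cycle and the $A_a$ form a divisor $D$ of type $(k_a,k_a-1)$. The divisor of $\omega/u^2$ is supported on $D$. So the singularity is Gorenstein. By Corollary \ref{gor} it is that of a Kato surface, and $p_g=2$.

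For $t\ne0$, the compact curves near $D$ are the strict transforms of the fibres $u=t$ and $u=0$. By (S2) we obtain a deformation of the singularity into a simple elliptic point of degree $\rho\le9$ and a cusp. The cycle of the cusp is made of the blocks $(2,\dots,2,k_a+1)$, with $k_a-2$ entries $2$. Its dual is made of the blocks $(k_a+1,2,\dots,2)$, again with $k_a-2$ entries $2$. (Self-intersections are read on the cyclic covering.)

To realize the dual, start from a rational elliptic surface with an anticanonical fibre $C_0+\dots+C_{\rho-1}$ of type $I_\rho$; it exists because $\rho\le9$. For each $a$, blow up $k_a-2$ times the node between $C_a$ and the curve which follows it. Then blow up a general point of the curve which now follows $C_a$. This gives the required anticanonical cycle. We conclude by (S4), (S5) and Theorem \ref{k3}.\qed

\begin{Ex}{\rm
The sequence $(3,2,\dots,2)$ of length $n\ge2$ has type $(2,2n-3)$, with $m=r=n-1$. Its Gorenstein singularities are all smoothable for $n\le10$. The general one is not smoothable for $n\ge22$, and none is for $n\ge74$.}
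\end{Ex}

\section{Proof of the main theorem}\label{proof}
{\bf Sketch of proof}: We cut a neighbourhood of $D$ into $\rho$ toric pieces. The singularity is then given by gluing maps along punctured discs, and it comes from a Kato surface when these maps extend across the punctures. We remove their poles order by order, the order along $R_a$ being divided by $j_{a+1}$. With these weights every pole can be absorbed by the pieces, except for the one measured by $\kappa$.

\subsection{Frames}
We work on the cyclic covering of $U$. Let $p_a$ be the point where $R_a$ meets the next curve of the cycle, let $\Delta_a$ be the germ of $R_{a-1}$ at $p_{a-1}$, and put
$$L_a=(G_a\cup R_a\cup A_a)\setminus\{p_a\}.$$
When $a$ is fixed we omit it, and a prime denotes the index $a+1$.

The contraction of $G_a$ and $A_a$ creates only rational singularities. It maps $L_a$ onto a copy of $\C$, which has a basis of Stein neighbourhoods. Consequently, in the germ along $L_a$:
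\begin{itemize}
\item a line bundle of non-negative degree on the compact curves has no $H^1$;
\item a line bundle of degree zero on these curves is trivial;
\item holomorphic functions on $R_a\setminus\{p_a\}$ extend.
\end{itemize}

\begin{Def}
A {\bf frame} is a family of pairs $(v_a,w_a)$ of holomorphic functions near $L_a$ with the following two properties.\\
i) They have the same divisors as in $W(k_a,\ell_a)$, where $V_a$ is some disc transversal to the top at a smooth point of $D$.\\
ii) There are $\lambda_a\in\C^*$ such that, along the punctured disc $\Delta_{a+1}\setminus\{p_a\}$,
\begin{equation}\label{lead}
v=w'^{\ell}\bigl(1+\lambda v'+O(w')\bigr),\qquad w=w'^{k}\bigl(1+O(w')\bigr).
\end{equation}
\end{Def}

\begin{Lem}\label{frames}
1) Frames exist. A frame identifies the germ along $L_a$ with the germ of $W(k_a,\ell_a)$ along its exceptional divisor minus the point $y=1$ of $R$.\\
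2) Let $(v_a,w_a)$ and $(\bar v_a,\bar w_a)$ be two frames. After acting on one of them by $H$, they have the same $\lambda_a$, and $\bar v_a/v_a=\bar w_a/w_a=1$ on $R_a$ and $\Delta_a$.
\end{Lem}
\pf 1) The prescribed divisors have degree zero on the compact curves, so functions satisfying i) exist. Then $v'$ is a coordinate on $\Delta'$, and near $p_a$ the divisor of $w'$ is $R_a+q'C$, where $C$ is the next curve. Since $R_a^2=-1-q'$, the divisors ${\rm div}(w)+kq'C$ and ${\rm div}(v)+\ell q'C$ have degree zero on $R_a$. After multiplying $v$ and $w$ by units, we may therefore assume that the restrictions $\varphi$ of $w/w'^k$ and $\psi$ of $v/w'^\ell$ to the punctured disc extend to units at $p_a$. Then $y$ is a rational function of degree one on $R_a$.

Since $\kk\ne1$, we can multiply the $v_a$ and $w_a$ by constants so that $\varphi(0)=\psi(0)=1$ for all $a$. Replace $w'$ by $w'\varphi(v')^{1/k}$. Now $\varphi=1$ and $\psi^k=y$, so the derivative $\lambda$ of $\psi$ at $0$ is not zero. Replace $v'$ by $(\psi(v')-1)/\lambda$. This gives (\ref{lead}). Both replacements multiply by units equal to $1$ on $R_{a+1}$, so they do not affect the next gluing.

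At each node, the two monomials in $v,w$ which are toric coordinates on $W(k,\ell)$ are local equations of the two curves. On each curve the corresponding monomial has degree one. So $(v,w)$ lifts to a local isomorphism which is injective on $L_a$.

2) On $R_a$ near $p_a$ we have
$$\bar w/w=(\bar w'/w')^k,\qquad \bar v/v=(\bar w'/w')^\ell\,(1+\bar\lambda\bar v')/(1+\lambda v').$$
So $\bar w/w$ and $\bar v/v$ are holomorphic on the whole of $R_a$, hence constant. Call the first constant $\epsilon_a$. Then $\bar w'/w'$ is constant on $\Delta'$, with value $\epsilon_{a+1}$. It follows that $\epsilon_a=\epsilon_{a+1}^k$, that $\bar v/v=\epsilon_{a+1}^\ell$ on $R_a$, and that $\bar\lambda\bar v'=\lambda v'$ on $\Delta'$. Acting by $H$, we may assume all $\epsilon_a=1$. The function $\bar v'/v'$ is constant on $\Delta'$ and equal to $1$ on $R_{a+1}$. So it equals $1$ on $\Delta'$, and $\bar\lambda=\lambda$.\qed

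Fix a frame. Let $\fh^a$ be the space of sections of $\cT$ near $L_a$. Let $\fg^a$ be the space of germs of sections of $\cT$ along arbitrarily small punctured discs around $p_a$ in $R_a$. Put $\fh=\bigoplus\fh^a$ and $\fg=\bigoplus\fg^a$, and define
$$\delta:\fh\to\fg,\qquad(\delta\xi)^a=\xi^a-\xi^{a+1}.$$
Near $L_a$ we have
$$\cT=\cO\cdot\theta\ \oplus\ \cO(V)\cdot v\partial_v,\qquad\mbox{where}\quad\theta=kw\partial_w+\ell v\partial_v .$$
This sheaf has no $H^1$ along $L_a$, so the Mayer-Vietoris sequence gives $H^1(U,\cT)=\fg/\delta\fh$.

The {\bf weight} along $R_a$ of a section of $\cT$ is its order of vanishing divided by $j_{a+1}$. The weight of $\xi\in\fh$ is the least of the weights of the $\xi^a$ along $\Delta_a\subset R_{a-1}$ and $R_a$. Weights form a discrete set. An element of $\fg^a$ is a series of terms
\begin{equation}\label{term}
w'^b\bigl(f(v')\,w'\partial_{w'}+g(v')\,\partial_{v'}\bigr)
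\end{equation}
of weight $b/j'$, with $f$ and $g$ holomorphic on a punctured disc. Let $\fg_c\subset\fg$ be the space of terms of weight $c$. The map $\delta$ induces $\delta_c:\fh_{\ge c}\to\fg_c$, whose image $I_c$ depends only on the $\lambda_a$. An element of $\fg^a$ (resp. $\fh^a$) is {\bf regular} if it is a holomorphic vector field near the origin in the variables $(v',w')$ (resp. $(v,w)$).

By (\ref{lead}), we can write $(v,w)$ uniquely in the form (\ref{glue}) with $\tilde v=v'+O(w')$ and $\tilde w=w'+O(w'^2)$. The {\bf gluing datum} of the frame is the element $\eta\in\fg$, of positive weight, given by
$$\eta^a=(\tilde v-v')\partial_{v'}+(\tilde w-w')\partial_{w'} .$$
If $\eta$ is regular, the gluing maps are germs $F_a$ as in Proposition \ref{blocks}, and they define a Kato surface $S(\eta)$ with this singularity. Conversely every intermediate surface is of the form $S(\eta)$. Indeed, for the coordinates of Proposition \ref{blocks} the functions $\varphi$ and $\psi$ are already units, and the remaining normalizations are changes of coordinates of $(\C^2,0)$.

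\begin{Lem}\label{change}
Let $\xi\in\fh$ have weight $\ge c>0$. Then $(v_a+\xi^av_a,\ w_a+\xi^aw_a)$ is a frame with the same $\lambda_a$. Its gluing datum is $\eta+\delta\xi$ modulo terms of weight $>c$. Up to $H$, every frame is obtained in this way.
\end{Lem}
\pf The quotients of the new functions by the old ones are $1$ on $R_a$ and $\Delta_a$. The quotient for $w$ is holomorphic, hence a unit along $L_a$. The quotient for $v$ is a section of $\cO(V)$. It is equal to $1$ on all the curves except possibly the top, on which it has one simple zero, away from the node. So we have a frame. To first order, $(\tilde v,\tilde w)$ moves by $\xi^a$ and $(v',w')$ by $\xi^{a+1}$, which gives the new datum. For the last assertion, use Lemma \ref{frames} and take $\xi^a=(\bar v-v)\partial_v+(\bar w-w)\partial_w$.\qed

\subsection{Removing the poles}
For an integral type, define the following elements of $\fg^a$, of weight one:
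$$\alpha_a=v'^{-1}w'^{j'+1}\partial_{w'},\qquad\beta_a=w'^{j'}\partial_{v'} .$$
Let $\fn=\bigoplus\fn_c\subset\fg$ be spanned by the fields which correspond to the parameters of the models:
\begin{itemize}
\item the fields $v'\partial_{v'}$, of weight zero;
\item the fields $w'^b\partial_{v'}$ with $0<b<j'$ and $k\nmid b+\ell$;
\item $\beta_0$ if the type is integral and $\Lambda=1$, and $\alpha_0$ in the resonant case.
\end{itemize}

\begin{Lem}[Key lemma]\label{key}
i) For every $c\ge0$, $\fg_c=\fn_c\oplus I_c$.\\
ii) Let $c<1$ and $\xi\in\fh_{\ge c}$. If $\delta_c\xi$ is regular, then $\xi$ is regular modulo $\fh_{>c}$. If $\delta_c\xi=0$, then $\xi\in\fh_{>c}$.\\
iii) In the resonant case, every regular element of $\fg_1$ lies in $I_1$.
\end{Lem}
\pf a) {\it Two kinds of fields.} Along $R_a$, (\ref{lead}) gives to leading order
$$y=(1+\lambda v')^k,\qquad\theta=w'\partial_{w'},\qquad v\partial_v=\lambda^{-1}(1+\lambda v')\partial_{v'} .$$
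From (\ref{j}) we get
\begin{eqnarray}
{\rm ord}_R\,(v^{-p}w^{cj})&=&cj'+\ell(c-p),\label{A}\\
{\rm ord}_\Delta\,(v^ew^iy^{-p})&=&cj+\frac{\ell}{k}(kp-e-c)\qquad\mbox{if }\ell e+ki=cj'.\label{B}
\end{eqnarray}
A monomial which is holomorphic along $\Delta$ and $R$ is holomorphic along $G$. Likewise, one which is holomorphic along $R$ and $V$ is holomorphic along $A$. We obtain the following elements of $\fh^a$.

(A) Suppose $cj\in\Z$ and $p<c$. Multiply $w\partial_w$ or $v\partial_v$ by
$$v^{-p}\psi(v)\,w^{cj}\,\bigl(y/(y-1)\bigr)^N,\qquad\psi\in\C\{v\}.$$
The last factor equals $1$ on $\Delta$, and for large $N$ it removes the poles along $A\cup V$. By (\ref{A}), this field has weight $>c$ along $R$.

(B) Suppose $cj'\in\Z$. Multiply $\theta$ or $v\partial_v$ by
$$v^ew^i\phi(y),\qquad\ell e+ki=cj',$$
where $0\le e\le k-1$ for $\theta$, and $-1\le e\le k-2$ for $v\partial_v$. Here $\phi$ is holomorphic on $\mathbb P^1\setminus\{1\}$ and vanishes at infinity to order at least $p$, with $kp-e>c$. If $e=-1$, then $i\ge\lceil\ell/k\rceil$, so there is no pole along the top, hence none along $A$. By (\ref{B}), this field has weight $>c$ along $\Delta$.

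b) {\it Arbitrary fields.} Let $\xi^a$ have weight $\ge c$. Near $G$ and near $A$ its coefficients are convergent series of monomials, to which (\ref{A}) and (\ref{B}) apply. So its term of weight $c$ along $\Delta$, written in the basis $w\partial_w$, $v\partial_v$, has poles in $v$ of order $p\le c$. Moreover $p<c$ if the weight along $R$ is $>c$. Its term of weight $c$ along $R$ is a sum of two expressions as in (B), where now $\phi$ is holomorphic on $\C\setminus\{1\}$ and its order $p\in\Z$ at infinity satisfies $kp-e\ge c$.

c) {\it A first reduction.} Consider a term (\ref{term}) of weight $c$. The fields (A) of the piece $a+1$ produce all $f$ with a pole of order $<c$ and all $g$ with a pole of order $<c-1$; a zero counts as a pole of negative order. By Laurent expansion in $y-1$, the fields (B) with a given $p\ge1$ reduce any $f$ or $g$ to a function with a pole of order $<p$. Now
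$$kp-e\ge p+(k-1)(p-1)\ \mbox{ for }\theta,\qquad kp-e\ge p+1+(k-1)(p-1)\ \mbox{ for }v\partial_v .$$
For $f$ we may thus take $p=\max(1,\lceil c\rceil)$, unless $c=1$. For $g$ we may take $p=\max(1,\lceil c\rceil-1)$, unless $c=2$. In these two cases we take $p=2$. Only the following generators remain:
$$\begin{array}{ll}
c=0:&w'\partial_{w'},\quad\partial_{v'},\quad v'\partial_{v'};\\
0<c<1:&w'^b\partial_{v'};\\
c=1:&\alpha_a,\quad\beta_a;\\
c=2:&v'^{-1}w'^b\partial_{v'} .
\end{array}$$
This proves i) for all other values of $c$.

d) {\it The case $c=2$.} If $2j\in\Z$, the field $v^{k-2}w^{2j-\ell}(y-1)^{-1}\theta$ lies in $\fh^a$ and has weight $2$. Its leading term along $R$ is a multiple of $w'\partial_{w'}$. Along $\Delta$ it is $v^{-2}w^{2j}(kw\partial_w+\ell v\partial_v)$. The terms in $w\partial_w$ and $w'\partial_{w'}$ lie in $I_2$ by c), hence so does $v^{-1}w^{2j}\partial_v$. Thus $I_2=\fg_2$.

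e) {\it The case $c<1$.} Suppose that $\delta_c\xi$ is regular. By b) the terms of weight $c$ along the discs $\Delta_a$ are regular. So the functions $\phi$ have no singularity at $y=1$; they are polynomials, and $p\le0$.

If $c>0$, the inequality $kp-e\ge c$ forces $p=0$ and $e=-1$, which is possible only when $k\mid b+\ell$. Hence, modulo higher weight, $\xi^a$ is the sum of a field $z_aw^i\partial_v$, $z_a\in\C$, and of fields (A) with $p=N=0$. All these are regular. The first contributes $z_a\lambda^{-1}w'^b\partial_{v'}$ to $\delta_c\xi$, and the others contribute terms with $g(0)=0$. This gives i) and ii).

If $c=0$, the functions $\phi$ are constant. Modulo higher weight, $\xi^a$ is the sum of $x_a\theta+z_av\partial_v$ and of fields (A) with $p=-1$, $N=0$. The values $f(0)$ and $g(0)$ for $(\delta_0\xi)^a$ are
$$x_a-k_{a+1}x_{a+1}\qquad\mbox{and}\qquad z_a/\lambda_a .$$
These $2\rho$ linear forms are independent, because $\kk\ne1$. The fields (A) contribute only terms with $f=O(v')$ and $g=O(v'^2)$. This again gives i) and ii).

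f) {\it The case $c=1$.} We may assume that the type is integral, since otherwise $\fg_1=0$. The two fields
$$w^j\partial_v\qquad\mbox{and}\qquad v^{k-1}w^{j-\ell}(y-1)^{-1}\theta$$
lie in $\fh^a$ and have weight one. Modulo $I_1$ they give
\begin{equation}\label{rel}
\beta_a\equiv\lambda_a\beta_{a-1},\qquad\alpha_a\equiv k_a\lambda_a(k_a\alpha_{a-1}+\ell_a\beta_{a-1}).
\end{equation}
There are no other relations. Indeed, suppose that $\delta_1\xi$ is a combination of the $\alpha_a$ and $\beta_a$, and apply b); here $e\equiv-1$ modulo $k$. The function $\phi$ attached to $\theta$ has at most a simple pole at $1$ and vanishes at infinity. The one attached to $v\partial_v$ is constant. So modulo higher weight, $\xi^a$ is a combination of the two fields above and of fields (A), and the latter contribute nothing to the coefficients of $\alpha_a$ and $\beta_a$.

Going once around the cycle, (\ref{rel}) leaves two generators $\alpha_0$, $\beta_0$ and two relations
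$$(1-\Lambda)\beta_0\equiv0,\qquad(1-\kk^2\Lambda)\alpha_0\equiv\gamma\beta_0,$$
for some $\gamma\in\C$. The factors $1-\Lambda$ and $1-\kk^2\Lambda$ do not both vanish, which gives i). Finally, a regular element of $\fg_1$ is a combination of the $\beta_a$ modulo fields (A), which gives iii).\qed

\subsection{Normal forms}
We prove part 1) of Theorem \ref{main}. Start from any frame. By Lemma \ref{change} and Lemma \ref{key} i), we can change it so that the term of weight $c$ of $\eta$ lies in $\fn_c$, without altering the terms of lower weight. We do this for increasing $c$. Since $\fn_c=0$ for $c>1$, we obtain a fixed $\nu\in\fn_{>0}$ and frames whose data agree with $\nu$ to arbitrarily high order. Now $\nu$ is the gluing datum of a model. Thus the singularity and this model have isomorphic spaces $ND$ for all $N$, and they are isomorphic by (S1).

Suppose now that two frames of the same singularity have data $\nu,\bar\nu\in\fn$. Up to $H$, they differ by some $\xi\in\fh$ of weight $c>0$. If $c<1$, then $\delta_c\xi\in\fn_c\cap I_c=0$, which contradicts Lemma \ref{key} ii). So $c\ge1$, and $\bar\nu-\nu\in\fn_1\cap I_1=0$. This proves 1).

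The same argument applies to the linear problem. By Grauert's comparison theorem, the elements of $\fg$ of sufficiently high weight vanish in $H^1(U,\cT)$. So Lemma \ref{key} gives
\begin{equation}\label{h1}
\fg=\fn\oplus\delta\fh,\qquad H^1(U,\cT)\simeq\fn .
\end{equation}
Moreover, an element of weight $\ge1$ whose term of weight one lies in $I_1$ belongs to $\delta\fh$.

\subsection{From the singularity to the surface}
Let $S=S(\eta)$, with $\eta$ regular. Put $\varepsilon=1$ if the type is integral and $\Lambda=1$, and $\varepsilon=0$ otherwise.

\medskip\noindent{\it Proof of 3).} A non-zero vector field on $S$ gives an element $\xi\in\ker\delta$, of some weight $c$. By Lemma \ref{key} ii), $c\ge1$. The field is holomorphic on a punctured ball in the variables $(v',w')$, so it is regular by Hartogs' theorem. Hence the functions $\phi$ of step b) are polynomials. They are not all zero, so $c\le kp-e\le1$. Thus $c=1$, the type is integral, and the leading term along $R_a$ is $z_aw^j\partial_v$, with $z_a=\lambda_az_{a+1}$. It follows that $h^0(S,\Theta_S)\le\varepsilon$. Since $\chi(\cT)=-m$ and $H^2(S,\cT)=0$,
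$$h^1(S,\cT)=m+h^0(S,\Theta_S)\le m+\varepsilon .$$
On the other hand, a regular element of $\fg^a$ is a section of $\cT$ near a global spherical shell. Cutting $S$ along this shell, we obtain a class in $H^1(S,\cT)$ which restricts to the class of this element in $H^1(U,\cT)$. So the image of the restriction contains the regular part of $\fn$, which has dimension $m+\varepsilon$ by (\ref{count}). Therefore the restriction is injective, its image is exactly this regular part, and $h^0(S,\Theta_S)=\varepsilon$. By (\ref{h1}), the cokernel is spanned by $\alpha_0$ in the resonant case and is zero otherwise.

\medskip\noindent{\it Proof of 2).} We already know that a model with $\kappa=0$ comes from a Kato surface. Let $\nu$ be the datum of the model of the singularity of $S$. By 1), it suffices to prove that $\nu$ is regular and that $S\simeq S(\nu)$.

Up to $H$, the frames with data $\eta$ and $\nu$ differ by some $\xi$ of weight $c>0$. Suppose that $c<1$. Then $\delta_c\xi$ is the term of weight $c$ of $\nu-\eta$, so it is regular. By Lemma \ref{key} ii), there is a regular $\bar\xi$ with $\xi-\bar\xi\in\fh_{>c}$. Changing the frame of $S$ by $\bar\xi$ is a change of coordinates in each $(\C^2,0)$. It keeps $\eta$ regular and conjugates the contracting germ, so it does not change $S$; and it increases $c$. After finitely many steps we have $c\ge1$.

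Now $\nu-\eta$ has weight $\ge1$, and its term of weight one lies in $I_1$. In the resonant case, Lemma \ref{key} iii) gives $\kappa\alpha_0\in I_1$, so $\kappa=0$. Thus $\nu$ is always regular, and we may form the family of Kato surfaces
$$S_t=S\bigl(\eta+t(\nu-\eta)\bigr),\qquad t\in\C .$$
Its Kodaira-Spencer class lies in $H^1(S_t,\cT)$. The restriction of this class to $U_t$ is represented by $\pm(\nu-\eta)$ modulo terms of weight $>1$, so it vanishes. By 3), the class itself vanishes for every $t$. Since $h^1(S_t,\Theta)=2n+\varepsilon$ is constant, the family is locally trivial \cite[Thm 4.6]{Ko}. Hence $S=S_0\simeq S_1=S(\nu)$.\qed

\end{document}
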